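\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Clifford relations and critical sets of eigenfunctions]{Clifford relations and critical sets of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40, 57R70, 58J50.}
\keywords{Laplace eigenfunction, critical set, Clifford system, isoparametric hypersurface.}

\begin{document}

\begin{abstract}
Tang and Yan showed that the minimal isoparametric hypersurface $M^n\subset S^{n+1}(1)$ of OT-FKM type carries eigenfunctions with eigenvalues $n$, $2n$, $3n$ and with $8$, infinitely many, and $8$ critical points.

We give a short proof from the Clifford relations and the equation $\Delta x=-nx$. It uses no principal curvatures, and no Hessian has to be computed. Their companion theorem on a focal submanifold is proved in the same spirit.
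\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{Yau} asked whether the number of critical points of a Laplace eigenfunction must grow with the eigenvalue. Jakobson and Nadirashvili \cite{JN} found a metric on the $2$-torus for which this number stays constant along a sequence of eigenfunctions. Tang and Yan \cite{TY} then showed that it can even decrease. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Tang--Yan]\label{thm1}
The minimal isoparametric hypersurface $M^n\subset S^{n+1}(1)$ of OT-FKM type has eigenfunctions $\varphi_1,\varphi_2,\varphi_3$ with eigenvalues $n,2n,3n$ such that:
\begin{itemize}
\item $\varphi_1$ and $\varphi_3$ are Morse functions with exactly $8$ critical points each;
\item $\varphi_2$ is isoparametric, and its critical set is the union of two disjoint nonempty submanifolds $N_+$, $N_-$ of dimension $n-m$, where $1\le m<n$ is the integer introduced below.
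\end{itemize}
\end{thm}

Let us fix the notation. We write $\Delta=\operatorname{div}\nabla$, and $u\neq0$ has eigenvalue $\lambda$ if $\Delta u=-\lambda u$. A non-constant smooth function $u$ is \emph{isoparametric} if $|\nabla u|^2$ is a smooth function of $u$ and $\Delta u$ is a continuous function of $u$.

Let $P_0,\dots,P_m$ be symmetric $2l\times 2l$ matrices with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I$, where $m\ge1$ and $l>m+1$. Put $n=2l-2$, so that $m<n$. Give $\mathcal C=\mathrm{Span}\{P_0,\dots,P_m\}$ the inner product for which the $P_\alpha$ are orthonormal, and let $\Sigma$ be its unit sphere. Define
\[
\mu:\mathbb R^{2l}\to\mathcal C,\qquad \mu(x)=\sum_{\alpha=0}^m\langle P_\alpha x,x\rangle P_\alpha .
\]
The hypersurfaces of \emph{OT-FKM type} \cite{FKM} are the regular levels of $1-2|\mu|^2$ on $S^{n+1}(1)$. Thus the minimal one is
\[
M^n=\{x\in S^{n+1}(1) : |\mu(x)|=r\}\qquad\text{for some } 0<r<1 .
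\]
The focal submanifolds $M_+$ and $M_-$ are the levels $|\mu|=0$ and $|\mu|=1$. We denote their complement in the sphere by $\Omega=\{0<|\mu|<1\}$.

Choose $q\in\Omega$, $P\in\Sigma$ and a unit normal field $\xi$ of $M^n$ in the sphere. The functions in Theorem \ref{thm1} are those of \cite{TY}:
\[
\varphi_1(x)=\langle x,q\rangle,\qquad \varphi_2(x)=\langle Px,x\rangle,\qquad \varphi_3(x)=\langle\xi(x),q\rangle .
\]
The further restriction $q\notin M^n$ made there will not be needed.

The proof in \cite{TY}, the only one we know, relies on M\"unzner's theory \cite{Mun} for the principal curvatures and the spacing of the focal sets. It obtains the eigenvalue $3n$ from the Codazzi equation and the Peng--Terng formula \cite{PT} for the norm of the second fundamental form. It obtains $2n$ by differentiating twice along normal geodesics, and it computes the Hessians of $\varphi_1$ and $\varphi_3$ in a principal frame.

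In place of these tools we use one piece of linear algebra, Lemma \ref{plane}. Three observations then shorten the argument.
\begin{itemize}
\item The eigenvalue $3n$ is $2n+n$, by the Leibniz rule.
\item The normal $\xi$ is a diffeomorphism of $M^n$ and $\varphi_3=\varphi_1\circ\xi$, so only one Morse function has to be studied.
\item The critical points of $\varphi_1$ depend smoothly on $q$, and this forces them to be non-degenerate.
\end{itemize}
Apart from calculus on manifolds, we use only the standard fact that the position vector of a minimal $n$-dimensional submanifold of the unit sphere satisfies $\Delta x=-nx$ (cf.\ \cite{Tak}).

The second theorem of \cite{TY} concerns the functions $\omega_1(x)=\langle Px,x\rangle$ and $\omega_2(x)=\langle x,q\rangle$ on $M_-$. We prove it in Section 3, independently of the proof of Theorem \ref{thm1}.

\begin{thm}[Tang--Yan]\label{thm2}
On $M_-$, the functions $\omega_1,\omega_2$ are eigenfunctions with eigenvalues $4m$ and $l+m-1$. The first is isoparametric, and its critical set is the union of two unit spheres $V_\pm$ of dimension $l-1$. The second is a Morse function with exactly $4$ critical points.
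\end{thm}

\begin{rem}
Several ingredients come from earlier work. The eigenvalues $2n$ and $4m$ were found by Solomon \cite{Sol}, and our trace computation resembles that in \cite[Lemma 2.1]{QT}. Counting critical points along a normal circle is the idea used in \cite{TY}, following \cite{CR}. The description of normal circles and of $M_-$ by eigenspaces goes back to \cite[Section 4]{FKM}. Radeschi \cite{Rad} studied the map $\mu$, its fibres and the great circles normal to them, and showed that it is a submersion on $\Omega$. The operator $Q_x$ and formula \eqref{xi} below appear in \cite{XYZ}. That $\xi$ maps $M^n$ to itself was used by Abresch \cite{Abr} for topological purposes. Lemma \ref{smooth} is a variant of the classical relation between degenerate critical points and focal points \cite[\S6]{Mil}. Whatever we need from these sources is proved below.
\end{rem}

\section{Counterexamples on $M^n$}

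For $A,B\in\mathcal C$ and $x\in\mathbb R^{2l}$, the definitions give
\[
AB+BA=2\langle A,B\rangle I,\qquad \langle Ax,Bx\rangle=\langle A,B\rangle|x|^2,\qquad \langle A,\mu(x)\rangle=\langle Ax,x\rangle .
\]
So every $Q\in\Sigma$ is a symmetric involution. Any unit $R\perp Q$ anticommutes with $Q$ and interchanges its eigenspaces $E_\pm(Q)$. As $m\geq1$, both eigenspaces have dimension $l$, and all elements of $\mathcal C$ are trace-free.

For $x\in\Omega$ put
\[
Q_x=\frac{\mu(x)}{|\mu(x)|}\in\Sigma,\qquad L_x=\mathrm{Span}\{x,Q_xx\},\qquad e_\pm(x)=\frac{x\pm Q_xx}{|x\pm Q_xx|}.
\]
Since $\langle Q_xx,x\rangle=|\mu(x)|\in(0,1)$, the space $L_x$ is a plane. The vectors $e_\pm(x)\in E_\pm(Q_x)$ form an orthonormal basis of it, smooth in $x$. The Euclidean gradient of $|\mu|^2$ is $4\mu(x)x$. Hence, for $x\in M^n$, \emph{the plane $L_x$ is the normal space of $M^n$ in $\mathbb R^{2l}$}, and we may take
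\begin{equation}\label{xi}
\xi(x)=\frac{Q_xx-rx}{\sqrt{1-r^2}} .
\end{equation}

We prepare the proof with two lemmas.

\begin{lem}\label{plane}
Let $x\in\Omega$, $Q=Q_x$ and $y\in L_x$.
\begin{itemize}
\item[(a)] For $A\in\mathcal C$, the orthogonal projection of $Ay$ to $L_x$ is $\langle A,Q\rangle Qy$.
\item[(b)] $\mu(y)=\langle Qy,y\rangle Q$. If $y\in\Omega$, then $L_y=L_x$.
\end{itemize}
\end{lem}

\begin{proof}
The matrix $R=A-\langle A,Q\rangle Q$ is orthogonal to $Q$, and hence to $\mu(x)$. Therefore
\[
\langle Rx,x\rangle=0,\qquad \langle Rx,Qx\rangle=0,\qquad \langle RQx,Qx\rangle=-\langle Rx,x\rangle=0 .
\]
As $R$ is symmetric, this says $RL_x\perp L_x$. Since $QL_x=L_x$, we get (a). By (a), $\langle A,\mu(y)\rangle=\langle A,Q\rangle\langle Qy,y\rangle$ for all $A$, which is the formula in (b). If $y\in\Omega$, it gives $Q_y=\pm Q$, so the plane $L_y$ lies in the plane $L_x$.
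\end{proof}

\begin{lem}\label{smooth}
Let $N$ be a submanifold of the sphere and $h_q=\langle\,\cdot\,,q\rangle|_N$. Suppose that $c:\Omega\to N$ is smooth and that $c(q)$ is a critical point of $h_q$ for every $q\in\Omega$. Then these critical points are non-degenerate.
\end{lem}

\begin{proof}
Let $v\in T_{c(q)}N$ be a unit vector, extended to a local tangent field $X$. As $v\perp q$, the point $q_s=\cos s\,q+\sin s\,v$ lies in the open set $\Omega$ for small $s$. Differentiating $\langle X(c(q_s)),q_s\rangle=0$ at $s=0$ gives
\[
\operatorname{Hess}h_q\big(dc_q(v),v\big)+1=0 .
\]
So $v$ is not in the kernel of the Hessian.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We begin with the eigenvalues, writing $Q=Q_x$ at a point $x\in M^n$. Minimality gives $\Delta x=-nx$, so $\Delta\varphi_1=-n\varphi_1$.

For $A\in\mathcal C$ let $u_A(x)=\langle Ax,x\rangle$. Its gradient is the tangential part of $2Ax$, so Lemma \ref{plane}(a) gives
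\begin{equation}\label{grad}
\nabla u_A=2\big(Ax-\langle A,Q\rangle Qx\big),\qquad |\nabla u_A|^2=4\big(|A|^2-\langle A,Q\rangle^2\big).
\end{equation}
The same lemma gives $\langle Ae_\pm,e_\pm\rangle=\pm\langle A,Q\rangle$. Thus $A$ has trace zero over $L_x$, and hence also over $T_xM^n=L_x^\perp$. With an orthonormal basis $v_1,\dots,v_n$ of $T_xM^n$, we get
\[
\Delta u_A=2\langle Ax,\Delta x\rangle+2\sum_i\langle Av_i,v_i\rangle=-2n\,u_A .
\]
In particular $\Delta\varphi_2=-2n\varphi_2$.

Put $u_\alpha=u_{P_\alpha}$. Summing \eqref{grad} over $\alpha$ yields
\[
\sum_\alpha|\nabla u_\alpha|^2=4m,\qquad \sum_\alpha P_\alpha\nabla u_\alpha=2\big((m+1)x-Q^2x\big)=2mx .
\]
The Laplacian of the constant $\sum u_\alpha^2=r^2$ is zero, so $4m=2nr^2$. The Leibniz rule applied to $\mu(x)x=\sum u_\alpha P_\alpha x$ now gives
\[
\Delta\big(\mu(x)x\big)=-(2n+n)\,\mu(x)x+2\sum_\alpha P_\alpha\nabla u_\alpha=-3n\,\mu(x)x+2nr^2x .
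\]
Hence $\Delta\big(\mu(x)x-r^2x\big)=-3n\big(\mu(x)x-r^2x\big)$. By \eqref{xi} the vector in parentheses is a nonzero constant multiple of $\xi$, so $\Delta\varphi_3=-3n\varphi_3$.

\medskip
We turn to the critical sets.

\smallskip
(i) A point $x\in M^n$ is critical for $\varphi_1$ exactly when $q\in L_x$. By Lemma \ref{plane}(b) this is equivalent to $x\in L_q$, and the unit vectors of $L_q$ satisfy
\[
c_t(q)=\cos t\,e_+(q)+\sin t\,e_-(q),\qquad \mu(c_t(q))=\cos 2t\;Q_q .
\]
So the critical points are the $c_t(q)$ with $\cos2t=\pm r$. There are exactly $8$ such $t\in[0,2\pi)$, and they do not depend on $q$. For each of them $c_t:\Omega\to M^n$ is smooth, so $\varphi_1$ is a Morse function by Lemma \ref{smooth}.

\smallskip
(ii) The vectors $x,\xi(x)$ are an orthonormal basis of $L_x$, on which $Q$ has trace zero. Thus $\langle Q\xi,\xi\rangle=-r$, and $\mu(\xi(x))=-rQ$ by Lemma \ref{plane}(b). So $\xi(x)\in M^n$ and $Q_{\xi(x)}=-Q$. By \eqref{xi},
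\[
\xi(\xi(x))=\frac{(-Q-rI)(Q-rI)x}{1-r^2}=-x .
\]
Therefore $\xi$ is a diffeomorphism of $M^n$, and $\varphi_3=\varphi_1\circ\xi$ is also a Morse function with $8$ critical points.

\smallskip
(iii) Since $\varphi_2=r\langle P,Q\rangle$, formula \eqref{grad} reads $|\nabla\varphi_2|^2=4(1-\varphi_2^2/r^2)$. The critical set of $\varphi_2$ is thus the union of the two fibres
\[
N_\pm=\{x\in M^n:\mu(x)=\pm rP\}
\]
of the map $\mu:M^n\to r\Sigma$. For $R\in\mathcal C$ orthogonal to $Q$, the vector $Rx$ is tangent to $M^n$ by Lemma \ref{plane}(a), and
\[
d\mu_x(Rx)=2\sum_\alpha\langle P_\alpha x,Rx\rangle P_\alpha=2R .
\]
So this map is a submersion. It is onto, because $M^n$ is compact and the $m$-sphere $r\Sigma$ is connected. Hence $N_\pm$ are nonempty submanifolds of dimension $n-m$. In particular $\varphi_2$ is non-constant, and our formulas for $|\nabla\varphi_2|^2$ and $\Delta\varphi_2$ show that it is isoparametric.
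\end{proof}

\begin{rem}
We did not need the diffeomorphisms $N_\pm\cong M_+$ of \cite[Lemma 1.1]{TY}, but they are easily recovered. Let $T=\cos t\,I+\sin t\,P$ with $\sin2t=\pm r$. Then $T$ is invertible, and
\[
T^2=I\pm rP,\qquad TPT=P\pm rI,\qquad TRT=\cos2t\,R\quad(R\perp P).
\]
So $Ty\in N_\pm$ if and only if $|y|^2\pm r\,u_P(y)=1$, $u_P(y)\pm r|y|^2=\pm r$, and $u_R(y)=0$ for all $R\perp P$. These equations say that $|y|=1$ and $\mu(y)=0$. Thus $N_\pm=T(M_+)$.
\end{rem}

\section{Counterexamples on $M_-$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
For a unit vector $x$ we have $|\mu(x)|^2=\langle\mu(x)x,x\rangle\le|\mu(x)|$, so $|\mu(x)|\le1$. For $Q\in\Sigma$ it follows that
\[
Qx=x\iff\langle Q,\mu(x)\rangle=1\iff\mu(x)=Q .
\]
Hence $x\mapsto(x,\mu(x))$ identifies $M_-$ with the bundle over $\Sigma$ whose fibre at $Q$ is the unit sphere of $E_+(Q)$. In particular $\dim M_-=l+m-1$.

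Fix $x\in M_-$ and put $Q=\mu(x)$. Choose orthonormal bases $x,v_1,\dots,v_{l-1}$ of $E_+(Q)$ and $Q,R_1,\dots,R_m$ of $\mathcal C$. Consider the great circles
\[
a_i(t)=\cos t\,x+\sin t\,v_i,\qquad b_j(t)=\cos t\,x+\sin t\,R_jx .
\]
The vector $a_i(t)$ is fixed by $Q$. Since $R_jx\in E_-(Q)$, the vector $b_j(t)$ is fixed by $\cos2t\,Q+\sin2t\,R_j$. So these circles are geodesics of $M_-$, and
\[
\mu(a_i(t))=Q,\qquad \mu(b_j(t))=\cos2t\,Q+\sin2t\,R_j .
\]
Their initial velocities $v_i$, $R_jx$ form an orthonormal basis of $T_xM_-$. Differentiating $\omega_1=\langle P,\mu\rangle$ and $\omega_2$ along them, we read off
\[
\Delta\omega_1=-4m\,\omega_1,\qquad \Delta\omega_2=-(l+m-1)\,\omega_2,
\]
\[
|\nabla\omega_1|^2=4\sum_j\langle P,R_j\rangle^2=4(1-\omega_1^2).
\]
Thus $\omega_1$ is isoparametric, and its critical set consists of the unit spheres $V_\pm=\{\omega_1=\pm1\}$ of $E_\pm(P)$.

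The point $x$ is critical for $\omega_2$ exactly when $q$ is orthogonal to all $v_i$ and all $R_jx$. Orthogonality to the $v_i$ means that $q=kx+w$ with $k\in\mathbb R$ and $w\in E_-(Q)$. Here $k\neq0$, because $q\notin M_-$. As $R_j$ interchanges $E_\pm(Q)$, we then have
\[
\langle R_j,\mu(q)\rangle=\langle R_jq,q\rangle=2k\langle R_jx,q\rangle .
\]
So $x$ is critical if and only if $Q=\pm Q_q$ and $x$ is parallel to $q+Qq$. This gives exactly the four points $\pm e_+(q)$, $\pm e_-(q)$. They depend smoothly on $q\in\Omega$, so they are non-degenerate by Lemma \ref{smooth}.
\end{proof}

\end{document}
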